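\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Uniquely optimal codes by rounding down and up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the King--Mixon--Parshall--Wells classification of
uniquely optimal codes in orthotopes by comparing the floor of a code with its
ceiling. The same idea determines the optimal codes with one point fewer.
We also shorten the proofs of related results on spheres, tori and metric graphs.
\end{abstract}

\section{Introduction}

Points that are spread as far apart as possible tend to fall into regular
patterns. Examples range from the polyhedra in Fejes T\'oth's book~\cite{Toth}
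to the universally optimal configurations of Cohn and Kumar~\cite{CohnK}.
King, Mixon, Parshall and Wells~\cite{KMPW} turned this tendency into two
conjectures about compact metric spaces. Roughly speaking, the first says that
large, efficiently computable, uniquely optimal codes have a nontrivial symmetry,
and the second says that optimal codes with one point fewer retain part of a
symmetry. Their paper supports the conjectures with six theorems, none of which
is labeled as the main one. We take the main theorem to be the classification of
uniquely optimal codes in orthotopes under the $\infty$-norm
\cite[Theorem~7]{KMPW}. Together with its companion
\cite[Theorem~11]{KMPW}, it yields both conjectures for orthotopes of every
dimension.

The only earlier proofs of these two results that we know are the original ones.
The first uses a volume comparison, an induction that removes one corner at a
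time from a union of orthotopes, an analysis of chains of contacts, and the
discreteness of the isometry group. The second uses two more inductions, one of
which splits into cases according to how the code meets slices of the orthotope.

In this paper, we prove both results by adding up coordinates. After scaling, a
code with as many points as the integer grid rounds down onto the grid, and it
also rounds up onto the grid. The two roundings then have the same sum, so no
point has moved. For a code with one point fewer, we also add up products of two
coordinates. The proofs use no induction, no volumes, no description of the
isometry group, and no outside results.

The fact that rounding keeps points apart is a familiar form of the pigeonhole
principle. The closest use we know is due to Alpert, Bauer, Kahle, MacPherson and
Spendlove~\cite{ABKMS}, who apply
$x\mapsto\frac12(\lfloor x\rfloor+\lceil x\rceil)$ to hard squares in a rectangle
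in order to study the topology of their configuration space. Periodic packings
with a few cubes missing were analyzed, by induction on layers,
in~\cite{DutourIP}. Our contribution is to compare sums across different roundings.

Section~2 shows the idea on an interval, Section~3 states the two results, and
Section~4 proves them. Section~5, which the main proofs do not need, gives short
proofs of three more theorems from~\cite{KMPW}, one of which was established
there by computer. In Section~6, we observe that the remaining theorem fails as
stated, and we pose some questions.

\section{A motivating example}

Let $u$ be a positive integer, and suppose that $C\subseteq[0,u]$ consists of
$u+1$ points at mutual distance at least $1$. The usual way to see that
$C=\{0,\ldots,u\}$ is to sort the points and add up the gaps. In higher
dimensions there is no natural order in which to sort, so we argue differently.

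The floors of the members of $C$ are $u+1$ distinct integers in $[0,u]$, and so
are their ceilings. Hence
\[
\sum_{x\in C}\lfloor x\rfloor=0+1+\cdots+u=\sum_{x\in C}\lceil x\rceil,
\]
which is impossible if even one member of $C$ is not an integer. This argument
applies equally well to vectors.

\section{Main definitions and results}

A \textbf{code} is a finite subset of a compact metric space. It is
\textbf{optimal} if no code of the same size has larger minimum distance; in
particular, every singleton is optimal. We call a code \textbf{separated} if its
distinct members are at distance at least $1$.

Following~\cite{KMPW}, a \textbf{unicorn space} is a compact metric space with an
infinite sequence of optimal codes of increasing size, each unique up to
isometries of the space, such that the metric and the codes can be approximated
in polynomial time. For orthotopes, \cite{KMPW} checks only the uniqueness
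requirement. We check the computational requirements too, with the understanding
that we may choose the unit of length. (Some such convention is needed even for
an interval, whose length might not be computable.)

Fix a nonzero $u\in\mathbb{R}^m$ with nonnegative coordinates, and write
\[
M:=\prod_{i=1}^m[0,u_i],\qquad \Lambda:=M\cap\mathbb{Z}^m.
\]
Distances in $M$ are measured by $\|\cdot\|_\infty$. A \textbf{common divisor} of
$u$ is a real number $\delta>0$ with $u/\delta\in\mathbb{Z}^m$, and the
coordinates of $u$ are \textbf{commensurable} if one exists. The common divisors
are then the numbers $\gcd(u)/k$ with $k\in\mathbb{N}$.

\begin{theorem}[Theorem~7 in~\cite{KMPW}]
\label{thm.main}
For every $n\in\mathbb{N}$, the following are equivalent:
\begin{itemize}
\item[(i)] Any two optimal codes of size $n$ in $M$ are related by an isometry of $M$.
\item[(ii)] There is exactly one optimal code of size $n$ in $M$.
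\item[(iii)] $n=\prod_{i=1}^m(\frac{u_i}{\delta}+1)$ for a common divisor $\delta$ of $u$.
\end{itemize}
When they hold, the optimal code is $M\cap\delta\mathbb{Z}^m$. Moreover, $M$ is a
unicorn space precisely when the coordinates of $u$ are commensurable.
\end{theorem}

\begin{theorem}[Theorem~11 in~\cite{KMPW}]
\label{thm.minus}
Suppose $u\in\mathbb{Z}^m$, and let $C$ be an optimal code of size $|\Lambda|-1$
in $M$. Then for some $i$, there is a line $\ell$ parallel to $e_i$ through a
point of $\Lambda$ such that
\[
C\setminus\ell=\Lambda\setminus\ell,\qquad |C\cap\ell|=u_i.
\]
\end{theorem}

The decomposition $C=A\sqcup B$ in~\cite{KMPW} is given by $A=C\setminus\ell$ and
$B=C\cap\ell$.

\section{Orthotopes}

\subsection{Uniquely optimal codes}

The first lemma is the argument of Section~2, with floors and ceilings taken
coordinatewise. The second lets us tell codes apart.

\begin{lemma}
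\label{lem.round}
Every separated code $C\subseteq M$ satisfies $|C|\leq|\Lambda|$. If
$u\in\mathbb{Z}^m$ and $|C|=|\Lambda|$, then $C=\Lambda$.
\end{lemma}

\begin{proof}
Two points with the same floor, or with the same ceiling, are at distance less
than $1$. Thus $x\mapsto\lfloor x\rfloor$ is an injection $C\to\Lambda$, and when
$u\in\mathbb{Z}^m$, so is $x\mapsto\lceil x\rceil$. If in addition
$|C|=|\Lambda|$, then both maps are bijections, and
\[
\sum_{x\in C}\big(\lceil x\rceil-\lfloor x\rfloor\big)
=\sum_{z\in\Lambda}z-\sum_{z\in\Lambda}z=0.
\]
Each term on the left has nonnegative coordinates, so each vanishes. Hence
$C\subseteq\Lambda$, and so $C=\Lambda$.
\end{proof}

Call $p\in M$ a \textbf{corner} if $p_i\in\{0,u_i\}$ for every $i$.

\begin{lemma}
\label{lem.corner}
Every isometry of $M$ permutes the corners.
\end{lemma}

\begin{proof}
It suffices to show that $p$ is a corner exactly when
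\[
\|x-y\|_\infty\leq\max\big(\|x-p\|_\infty,\|y-p\|_\infty\big)
\qquad\text{for all }x,y\in M.
\]
At a corner, this holds because $x_i$ and $y_i$ lie on the same side of $p_i$ for
every $i$. If $0<p_i<u_i$, it fails for $x,y=p\pm\epsilon e_i$ with $\epsilon>0$
small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For (iii)$\Rightarrow$(ii), scale so that $\delta=1$. By Lemma~\ref{lem.round},
$\Lambda$ is the only separated code of size $n$, so it is the only optimal one.
The implication (ii)$\Rightarrow$(i) is trivial.

Now assume (i). Then $n\geq2$, since no isometry takes a corner to a non-corner.
Scale so that the optimal codes of size $n$ have minimum distance $1$. Every
separated code of size $n$ is then optimal, and $n\leq|\Lambda|$ by
Lemma~\ref{lem.round}. By (i) and Lemma~\ref{lem.corner}, these codes all contain
the same number of corners. We obtain (iii) by showing that $u\in\mathbb{Z}^m$
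and $n=|\Lambda|$.

Suppose some $u_i$ is not an integer. Take $n$ points of $\Lambda$, including the
corner $0$, and translate them by $\frac12(u_i-\lfloor u_i\rfloor)e_i$. The
result is a separated code in $M$ with no corners, a contradiction. Thus
$u\in\mathbb{Z}^m$.

Suppose $n<|\Lambda|$, and choose $i$ with $u_i\geq1$. Take $n$ points of
$\Lambda$, including $0$ but not $e_i$, and move $0$ to $\frac12e_i$. The code
remains separated, since $0$ and $e_i$ are the only integer points at distance
less than $1$ from $\frac12e_i$. It has lost a corner, again a contradiction.
This proves (iii).

Finally, if $M$ is a unicorn space, then (i) holds for some $n$, so $u$ has a
common divisor. Conversely, suppose $u$ has a common divisor, and take it as the
unit of length. For each $k\in\mathbb{N}$, the grid $M\cap\frac1k\mathbb{Z}^m$ is
the only optimal code of its size. If we encode the rational points of $M$ by
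binary numerators and denominators, then distances are computable in polynomial
time, and each grid can be listed in time polynomial in its size.
\end{proof}

By (ii), every isometry of $M$ preserves a uniquely optimal code. This gives the
first conjecture of~\cite{KMPW} for orthotopes.

\subsection{Codes with one point fewer}

For a real number $t$, write $t^-:=\lfloor t\rfloor$ and $t^+:=\lceil t\rceil$.
We now choose the direction of rounding separately in each coordinate: for
$\sigma\in\{+,-\}^m$, put $x^\sigma:=(x_1^{\sigma_1},\ldots,x_m^{\sigma_m})$.

\begin{proof}[Proof of Theorem~\ref{thm.minus}]
Subsets of $\Lambda$ are separated, so the optimal code $C$ is separated as well.
Since $x^\sigma=y^\sigma$ implies $\|x-y\|_\infty<1$, the map $x\mapsto x^\sigma$
is an injection $C\to\Lambda$. It misses exactly one point $h(\sigma)$, and so
every function $f\colon\Lambda\to\mathbb{R}$ satisfies
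\begin{equation}
\label{eq.sum}
f(h(\sigma))+\sum_{x\in C}f(x^\sigma)=\sum_{z\in\Lambda}f(z).
\end{equation}
Let $k_i:=\sum_{x\in C}(x_i^+-x_i^-)$ be the number of $x\in C$ with
$x_i\notin\mathbb{Z}$. Taking $f(z)=z_i$ in \eqref{eq.sum} shows that the $i$th
coordinate of $h(\sigma)$ depends only on $\sigma_i$. Denoting it by
$h_i(\sigma_i)$, we also get $h_i(+)-h_i(-)=-k_i$.

Next, take $f(z)=z_iz_j$ with $i\neq j$. By \eqref{eq.sum}, the quantity
$h_i(a)h_j(b)+\sum_{x\in C}x_i^ax_j^b$ is the same for all four choices of signs
$a,b$. Adding the two with $a=b$ and subtracting the two with $a\neq b$ gives
\[
k_ik_j+\sum_{x\in C}(x_i^+-x_i^-)(x_j^+-x_j^-)=0.
\]
All terms are nonnegative, so $k_ik_j=0$. Hence there is an index $i$ such that
$k_j=0$ for every $j\neq i$.

It follows that $C$ lies on the $|\Lambda|/(u_i+1)$ lines through $\Lambda$ that
are parallel to $e_i$. By Section~2, each such line contains at most $u_i+1$
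points of $C$, with equality only if these are its points in $\Lambda$. Since
$|C|=|\Lambda|-1$, equality holds on every line but one, and that line contains
$u_i$ points of $C$.
\end{proof}

The reflection $x_i\mapsto u_i-x_i$ preserves $\Lambda\setminus\ell$. This is the
partial symmetry that \cite{KMPW} uses to verify the second conjecture.

\section{Other spaces}

\subsection{The sphere}

The next result describes the codes that meet Rankin's orthoplex bound. It is
due to Kuperberg~\cite{Kuperberg}; see also Fuglede~\cite{Fuglede}. The proofs in
\cite{Alfakih} and \cite[Theorem~2]{KMPW} use the Perron--Frobenius theorem. We
instead apply the classical device of taking absolute values of coefficients
\cite[Ch.~V, \S3.5]{Bourbaki} to a minimal dependent set.

\begin{theorem}
Suppose $X\subseteq S^{d-1}$ consists of $d+k$ points with pairwise nonpositive
inner products. Then $X=X_0\sqcup X_1\sqcup\cdots\sqcup X_l$ with $l\geq k$, where
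the parts are mutually orthogonal, $X_0$ is linearly independent (possibly
empty), and $|X_i|=\dim\operatorname{span}X_i+1$ for every $i\geq1$.
\end{theorem}

\begin{proof}
Let $Y\subseteq X$ be a minimal linearly dependent set. Then
$|Y|=\dim\operatorname{span}Y+1$, and $\sum_{y\in Y}c_yy=0$ with every
$c_y\neq0$. Expanding the squares gives
\[
\Big\|\sum_{y\in Y}|c_y|y\Big\|^2\leq\Big\|\sum_{y\in Y}c_yy\Big\|^2=0.
\]
For $x\in X\setminus Y$, the nonpositive numbers $|c_y|\langle x,y\rangle$
therefore sum to zero, so $x\perp Y$. Remove minimal dependent sets
$X_1,\ldots,X_l$ from $X$ until an independent set $X_0$ remains. The parts are
mutually orthogonal, so $d\geq\dim\operatorname{span}X=|X|-l$, i.e., $l\geq k$.
\end{proof}

\subsection{Tori}

Let $L\subseteq\mathbb{R}^m$ be one of the root lattices $A_1,A_2,D_4,E_8$, and
put $n_L:=2,3,4,16$, respectively. A \textbf{lattice code} in the flat torus
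$\mathbb{R}^m/L$ is a set $L'/L$, where $L'\supseteq L$ is a lattice similar to
$L$. The \textbf{covering radius} $R$ is the largest distance from a point of
$\mathbb{R}^m$ to $L$, and the points that attain it are the \textbf{deep holes}.
Like~\cite{KMPW}, we take the following standard data from
\cite[Ch.~4]{ConwayS}:
\begin{itemize}
\item In each case, $R$ is $n_L^{-1/m}$ times the minimum distance of $L$.
\item For $L\in\{A_1,A_2,D_4\}$, the dual lattice $L^*$ is similar to $L$,
contains $L$ with index $n_L$, and contains every deep hole.
\item $E_8=D_8\cup(D_8+(\frac12,\ldots,\frac12))$ is even and unimodular, has
$R=1$, and has all of its deep holes in $\frac12E_8$.
\end{itemize}
For $E_8$, the following was proved in \cite[Theorem~18]{KMPW} by a computer
enumeration of cliques. We use the well-known quadratic form on $E_8/2E_8$
(see~\cite{Silverman} for an exposition) and the reflection argument familiar
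from Witt's extension theorem.

\begin{theorem}
Up to isometry, $\mathbb{R}^m/L$ has exactly one optimal code of size $n_L$, and
every lattice code of that size is optimal. Every optimal code of size $n_L-1$ is
carried by an isometry into such a lattice code.
\end{theorem}

\begin{proof}
Lattice codes of size $n_L$ exist. In the first three cases, take $L^*/L$. For
$E_8$, take $(T^{-1}L)/L$, where $T$ applies $(s,t)\mapsto(s+t,s-t)$ to each of
four disjoint pairs of coordinates; this is a similarity of ratio $\sqrt2$ with
$TE_8\subseteq D_8$.

Let $W$ be any lattice code of size $n_L$. Its minimum distance is at least $R$,
the diameter of the torus, so $W$ is optimal. Moreover, in an optimal code $C$ of
size $n_L$ or $n_L-1$, any two members differ by a deep hole. Translate so that
$0\in C$. It suffices to carry $C$ into $W$ by an isometry. In the first three
cases, both $C$ and $W$ lie in $L^*/L$, so $C\subseteq W$.

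For $L=E_8$, both lie in $V:=\frac12L/L\cong\mathbb{F}_2^8$. Since $L$ is even,
\[
q(x):=2\|x\|^2\bmod2,\qquad b(x,y):=4\langle x,y\rangle\bmod2
\]
are well defined on $V$, and $q(x+y)=q(x)+q(y)+b(x,y)$. Since $L$ is unimodular,
$b$ is nondegenerate. A shortest representative of a member of $V$ has squared
norm $0$, $\frac12$ or $1$, because $R=1$. Thus $q$ vanishes on deep holes, and
every $v\in V$ with $q(v)=1$ is represented by $r/2$ for some $r\in L$ with
$\|r\|^2=2$. The reflection $z\mapsto z-\langle z,r\rangle r$ preserves $L$, so
it is an isometry of the torus, and it acts on $V$ by $z\mapsto z+b(z,v)v$.

Since $q$ vanishes on $C$ and on $C+C$, the form $b$ vanishes on $C\times C$.
Hence $q$ and $b$ vanish on $U:=\operatorname{span}C$. Now $U\subseteq U^\perp$
and $|U|\geq15$ force $\dim U=4$. Likewise, $q$ vanishes on $W$, and $W=W^\perp$.
If $U\neq W$, choose $x\in U\setminus W$ and then $y\in W$ with $b(x,y)=1$. Then
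$y\notin U$ and $q(x+y)=1$. The reflection associated with $x+y$ fixes $U\cap W$
pointwise and sends $x$ to $y$, so applying it to $U$ increases $\dim(U\cap W)$.
After at most four reflections, $U=W$.
\end{proof}

\subsection{Metric graphs}

Let $G=(V,E)$ be a finite connected graph with $E\neq\varnothing$, in which loops
and parallel edges are allowed. Regard each edge as a unit interval, and use the
path metric. For $k\in\mathbb{N}$, let $C'_k$ be the set of vertices obtained by
cutting every edge into $k+1$ equal pieces, and let $C_k$ be the set of midpoints
of the pieces obtained by cutting every edge into $k$ equal pieces.

The next result is \cite[Theorem~20]{KMPW}, except that we set cycles aside. On a
cycle, both codes are equally spaced, hence uniquely optimal up to rotation, so
(b) holds and (a) does not. The reduction by subdivision and the largest sizes of
separated codes appear in~\cite{GrigorievHLW}, and our length count for (b) is a
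variant of one in~\cite{KMPW}.

\begin{theorem}
Suppose $G$ is not a cycle.
\begin{itemize}
\item[(a)] $C'_k$ is uniquely optimal up to isometry exactly when $G$ is a tree.
\item[(b)] $C_k$ is uniquely optimal up to isometry exactly when $G$ has no leaves.
\end{itemize}
\end{theorem}

\begin{proof}
After subdividing and scaling, the code in (a) is $V$, with minimum distance $1$,
and the code in (b) is the separated set $P$ of edge midpoints. Let $B$ be the
nonempty set of vertices of degree other than $2$. Isometries preserve $B$, since
the degree counts the components of a small punctured ball.

(a) Let $G$ be a tree, and root it at any $v\in V$. The complement of $v$ is a
union of $|V|-1$ half-open edges, each of which contains at most one point of a
separated code. A separated code of size $|V|$ must therefore contain $v$. As $v$
was arbitrary, that code is $V$. If $G$ is not a tree, then $|E|\geq|V|$, and any
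$|V|$ points of $P$ form a separated code that, unlike $V$, avoids $B$.

(b) If $G$ has a leaf, move the adjacent midpoint onto it. No distance decreases,
and the new code, unlike $P$, meets $B$. Now suppose $G$ has no leaves, and let
$C$ be a separated code of size $|E|$. If a point is at distance $t\leq\frac12$
from a nearest vertex $v$, then the open ball of radius $\frac12$ about it has
total length
\[
1+(\deg v-2)(\tfrac12-t)\geq1.
\]
The balls about the members of $C$ are disjoint, and $G$ has total length $|E|$.
Hence every one of them has length $1$ and so avoids $B$. The complement of $B$
consists of open intervals of integer length, which these unit intervals fill up
to measure zero. The balls are therefore the open edges, and $C=P$.
\end{proof}

\section{Discussion}

We have not reproved \cite[Theorem~21]{KMPW}, which concerns trees with arbitrary
edge lengths, because its implication (iii)$\Rightarrow$(ii) fails as stated.
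When all edges are longer than $1$, that implication asserts that the optimal
code of minimum distance $1$ is unique under the following condition. At each
junction $v$, one can choose a leaf in every direction so that one of them,
$f(v)$, is at integer distance from the others, and $d(v,f(v))$ has fractional
part at most $\frac12$.

\begin{example}
Join junctions $v$ and $w$ by an edge of length $2$, and attach to each a short
leg of length $\frac54$ and a long leg of length $\frac74$. The condition holds:
at either junction, the adjacent short leaf is at distances $3$ and $5$ from the
two long leaves. Take the four leaves, the four points at distance $1$ from a
leaf, and any point of the edge $vw$ within $\frac14$ of its midpoint. This gives
infinitely many codes of size $9$ with minimum distance $1$. They are optimal,
since a code with larger minimum distance has at most $3$ points on each of the
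two leaf-to-leaf paths of length $3$, and at most $2$ points on $vw$.
\end{example}

The example does not bear on the implication (i)$\Rightarrow$(ii) of that
theorem, which is the part that \cite{KMPW} uses to obtain symmetry. What
arithmetic condition on the edge lengths does characterize uniqueness?

For orthotopes with $u\in\mathbb{Z}^m$, rounding also gives information about
smaller codes. If a separated code has $|\Lambda|-s$ points, then its floor and
its ceiling each miss $s$ points of $\Lambda$. Comparing sums shows that at most
$su_i$ of its points have a nonintegral $i$th coordinate. Can products of several
coordinates be used to describe these codes completely when $s\geq2$?

\begin{thebibliography}{99}

\bibitem{Alfakih}
A.~Y.~Alfakih,
On theorems of \v{S}i\v{n}ajov\'a, Rankin and Kuperberg concerning spherical
point configurations, arXiv:1908.00881.

\bibitem{ABKMS}
H.~Alpert, U.~Bauer, M.~Kahle, R.~MacPherson, K.~Spendlove,
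Homology of configuration spaces of hard squares in a rectangle,
arXiv:2010.14480.

\bibitem{Bourbaki}
N.~Bourbaki,
Lie Groups and Lie Algebras, Chapters 4--6, Springer, 2002.

\bibitem{CohnK}
H.~Cohn, A.~Kumar,
Universally optimal distribution of points on spheres,
J.\ Amer.\ Math.\ Soc.\ 20 (2007) 99--148.

\bibitem{ConwayS}
J.~H.~Conway, N.~J.~A.~Sloane,
Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.

\bibitem{DutourIP}
M.~Dutour, Y.~Itoh, A.~Poyarkov,
Cube packings, second moment and holes, arXiv:math/0509100.

\bibitem{Toth}
L.~Fejes T\'oth,
Regular Figures, Pergamon, 1964.

\bibitem{Fuglede}
B.~Fuglede,
Hyperorthogonal family of vectors and the associated Gram matrix,
Enseign.\ Math.\ 60 (2014) 31--41.

\bibitem{GrigorievHLW}
A.~Grigoriev, T.~A.~Hartmann, S.~Lendl, G.~J.~Woeginger,
Dispersing obnoxious facilities on a graph, arXiv:1811.08918.

\bibitem{KMPW}
E.~J.~King, D.~G.~Mixon, H.~Parshall, C.~Wells,
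Uniquely optimal codes of low complexity are symmetric, arXiv:2008.12871.
(We follow the numbering of the arXiv version.)

\bibitem{Kuperberg}
W.~Kuperberg,
Optimal arrangements in packing congruent balls in a spherical container,
Discrete Comput.\ Geom.\ 37 (2007) 205--212.

\bibitem{Silverman}
T.~Silverman,
Integral octonions (Part 12), guest post, The $n$-Category Caf\'e, January 2016.

\end{thebibliography}

\end{document}
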